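# Rank-based complementation is good for MDPs: a short proof without determinisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, Perez, Schewe, Somenzi, Trivedi and Wojtczak solve ω-regular decision processes by showing that a rank-based construction turns every universal co-Büchi automaton into an equivalent good-for-MDPs Büchi automaton. Their proof goes through determinisation and a simulation game. We give a direct proof for the same automaton. It uses only König's lemma and the approximation of an event by one that depends on finitely many letters, and it works for every probability measure on words. We then derive their complexity theorem for decision processes with promises.

## 1. What is known and what is new

The main theorem of [1] (Theorem 5 there) says that a rank-based Büchi automaton $\mathcal C$, built from a universal co-Büchi automaton $\mathcal A$, is equivalent to $\mathcal A$ and good for MDPs. The only proof I know is the one in [1]. It has four steps:

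1. Import $L(\mathcal C)\subseteq L(\mathcal A)$ from Schewe's complementation theorem [2].
2. Determinise $\mathcal A$ into a Streett automaton using history trees [3].
3. Win a simulation game against that automaton by matching stable tree nodes with ranks.
4. Apply the simulation theorem of [4], which rests on end components of finite MDPs.

**What is new.** The proof in Section 3 uses none of these results and builds no auxiliary automaton. It has two new steps.

- A correct ranking is read off from the descendants of at most $n$ vertices of the run graph. It is tight and obeys the deterministic update rule of $\mathcal C$ by construction.
- Goodness for MDPs follows from language equivalence by a short approximation argument. The automaton makes one of countably many guesses, and a correct guess can always be played late. A long enough prefix identifies, with high probability, a guess that would have been correct.

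The second step also gives a stronger statement, Theorem 1(b), in which the source of the letters is arbitrary. Section 4 derives the complexity result, Theorem 6 of [1].

**Credit.** Ranks and the peeling of run graphs are due to Kupferman and Vardi [5], and Lemma 3 is a variant of their argument. Tight rankings come from [6]. Lemma 2 is the usual breakpoint argument [7, 2]. Fogarty, Kupferman, Wilke and Vardi [8] obtain a different limit-deterministic complement from rankings that look at the past. Delaying a jump is familiar from Sickert, Esparza, Jaax and Křetínský [9], who combine it with end components. Forejt and Krčál [10] use Lévy's zero-one law to commit to an event that is nearly decided, much as we use approximation.

## 2. Definitions and statement

A *universal co-Büchi automaton* (UCA) $\mathcal A=(\Sigma,Q,I,\delta,\gamma)$ has $n=|Q|$ states, initial states $I$, transitions $\delta$, and *marked* transitions $\gamma\subseteq\delta$. It accepts a word if no run on that word takes infinitely many marked transitions.

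A ranking $f:S\to\mathbb N$ of a set $S\subseteq Q$ is *tight* if, for some $d\ge0$, its values lie below $2d$ and include $1,3,\dots,2d-1$. Its *update* by a letter $\sigma$ is the ranking of $S'=\delta(S,\sigma)$ given by

$$
f'(q)=\min\Big(\{f(p): p\in S,\ q\in\delta(p,\sigma)\}\cup\{2\lfloor f(p)/2\rfloor: p\in S,\ q\in\gamma(p,\sigma)\}\Big). \tag{1}
$$

**The automaton $\mathcal C$** [1, Definition 3]. Its states are the sets $S\subseteq Q$ and the tuples $(S,O,f,i)$, where $f$ is a tight ranking of $S$, $i\in\{0,2,\dots,2n-2\}$, and $O\subseteq f^{-1}(i)$. It starts in $I$ and reads $\sigma$ as follows.

- From $S$, it either moves to $S'$ or *jumps* to $(S',\emptyset,f,0)$, for any tight ranking $f$ of $S'$.
- From $(S,O,f,i)$, it blocks if $f'$ is not tight. Otherwise let $O'=\delta(O,\sigma)\cap f'^{-1}(i)$. If $O'\ne\emptyset$, it moves to $(S',O',f',i)$. If $O'=\emptyset$, it takes a *breakpoint* transition to $(S',f'^{-1}(i'),f',i')$, where $i'=(i+2)\bmod(1+\max f')$.

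The accepting transitions are the breakpoints and the transitions from $\emptyset$. A run is accepting if it takes infinitely many of them. Once $S=\emptyset$, the index $i$ plays no role and every step is accepting. We therefore identify all such states with one accepting sink, and count a move from a set to $\emptyset$ as a jump to the empty ranking.

**Good for MDPs.** Let $\mathcal M$ be an MDP whose states $s$ carry labels $\ell(s)\in\Sigma$. The labels along a run form its *trace*. In a state $(s,c)$ of the product $\mathcal M\times\mathcal C$, the controller chooses an action of $\mathcal M$ and a transition from $c$ on $\ell(s)$. Blocking counts as rejection. The automaton is *good for MDPs* if, for every finite $\mathcal M$,

$$
\sup \Pr\nolimits_{\mathcal M}(\text{the trace is in }L(\mathcal C))=\sup\Pr\nolimits_{\mathcal M\times\mathcal C}(\text{the run of }\mathcal C\text{ is accepting}), \tag{2}
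$$

where the suprema range over strategies.

A *resolver* is a rule that chooses each transition of $\mathcal C$ from the letters read so far, including the current one.

**Theorem 1.** *For every UCA $\mathcal A$:*

*(a) $L(\mathcal C)=L(\mathcal A)$.*

*(b) For every Borel probability measure $\mu$ on $\Sigma^\omega$ and every $\varepsilon>0$, some resolver produces an accepting run with probability at least $\mu(L(\mathcal A))-\varepsilon$.*

*(c) $\mathcal C$ is good for MDPs. In fact (2) holds for all countable MDPs.*

Parts (a) and (c) contain Theorem 5 of [1].

## 3. The proof

For $w=w_0w_1\cdots$, put $S_0=I$ and $S_{m+1}=\delta(S_m,w_m)$. The *run graph* has, on level $m$, the vertices $(q,m)$ with $q\in S_m$. It has an edge $(p,m)\to(q,m+1)$ when $q\in\delta(p,w_m)$, and this edge is marked when $q\in\gamma(p,w_m)$.

A finite path is *marked* if it contains a marked edge. A *ray* is an infinite path, starting on any level. Every vertex is reachable from level $0$, so $w\in L(\mathcal A)$ if and only if no ray has infinitely many marked edges.

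A *guess* is a pair $(k,f)$, where $k\ge1$ and $f$ is a ranking of a subset of $Q$. If that subset is $S_k$, rule (1) generates rankings $f_k=f,f_{k+1},\dots$ along $w$, and we call $f_m(q)$ the *rank* of $(q,m)$. The guess is *good for $w$* if $f$ has domain $S_k$ and

- **(T)** every $f_m$ with $m\ge k$ is tight;
- **(R)** no ray starting on a level $\ge k$ has constant even rank.

Both conditions survive discarding an initial segment. So a good guess can be postponed:

> **(P)** If $(k,f)$ is good for $w$ and $m\ge k$, then $(m,f_m)$ is good for $w$. The ranking $f_m$ is determined by $(k,f)$ and the first $m$ letters of $w$.

**Lemma 2.** *Jumping to the ranking $f$ on the $k$-th letter yields an accepting run on $w$ if and only if $(k,f)$ is good for $w$.*

*Proof.* The jump is available and the run never blocks exactly when $f$ has domain $S_k$ and (T) holds. Assume this. If some $S_m$ is empty, the run accepts and (R) is vacuous. So assume that no $S_m$ is empty.

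Suppose there are only finitely many breakpoints. From some time on, $i$ is constant, $O$ is a nonempty set of states of rank $i$, and each member of $O$ has a predecessor in the previous $O$. König's lemma gives a ray of constant rank $i$, so (R) fails.

Conversely, suppose that a ray has constant even rank $j$ and that there are infinitely many breakpoints. By (1), $\max f_m$ never increases, so it is eventually a constant $2d-1>j$. The breakpoints then cycle $i$ through $0,2,\dots,2d-2$. Hence some breakpoint after the start of the ray sets $i=j$ and puts the ray's current state into $O$. The ray then stays in $O$ forever, so no further breakpoint occurs. This is a contradiction. ∎

**Lemma 3.** *A word $w$ is in $L(\mathcal A)$ if and only if some guess is good for $w$.*

*Proof.* Suppose some guess is good. Along any ray the rank never increases, so it is eventually constant, and by (R) this constant is odd. A marked edge strictly lowers an odd rank. So the ray has finitely many marked edges, and $w\in L(\mathcal A)$.

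Now let $w\in L(\mathcal A)$. We choose vertices $v_0,v_1,\dots$ in turn. Let $H_j$ be the set of vertices not reachable from any of $v_0,\dots,v_{j-1}$, where paths of length zero are allowed. Call a vertex *$j$-live* if it starts a ray inside $H_j$. If no vertex is $j$-live, stop and put $d=j$. Otherwise choose a $j$-live vertex $v_j$ such that

$$
\text{no marked path leads from }v_j\text{ to a }j\text{-live vertex.} \tag{3}
$$

Such a vertex exists. Otherwise we could concatenate marked paths between $j$-live vertices forever, contradicting $w\in L(\mathcal A)$.

Fix a ray $R_j$ from $v_j$ inside $H_j$. It lies in $H_j\setminus H_{j+1}$, so these rays are pairwise disjoint. Each level has at most $n$ vertices, so the process stops with $d\le n$. The set $H_d$ is closed under predecessors and contains no ray, so it is finite by König's lemma. Choose $k\ge1$ greater than the levels of all the $v_j$ and of all vertices of $H_d$.

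Give a finite path starting at $v_j$ the *weight* $2j$ if it is marked, and $2j+1$ otherwise. For a vertex $u$ on a level $\ge k$, let $\rho(u)$ be the least weight of such a path ending in $u$, over all $j$. This is defined because $u\notin H_d$. Let $f$ be the restriction of $\rho$ to level $k$. We show that $(k,f)$ is good.

Appending an unmarked edge to a path keeps its weight $x$. Appending a marked edge changes it to $2\lfloor x/2\rfloor$. Both maps are monotone, so minimising over the last edge shows that $\rho$ obeys (1) from level $k$ on. Thus $\rho$ is the rank generated by $(k,f)$.

By construction, $\rho(u)\in\{2j,2j+1\}$ exactly when $u\in H_j\setminus H_{j+1}$. By (3), no $j$-live vertex has rank $2j$. Hence $R_j$ has rank $2j+1$ on every level $\ge k$. All ranks are below $2d$, so (T) holds. A ray of constant rank $2j$ would lie in $H_j$ and so consist of $j$-live vertices, which is impossible. So (R) holds. ∎

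### Proof of Theorem 1

**(a)** Every accepting run of $\mathcal C$ jumps. Apply Lemmas 2 and 3.

**(b)** For a guess $g$, let $E_g$ be the set of words for which $g$ is good. By Lemma 2, membership in $E_g$ says that a deterministically generated run takes infinitely many accepting transitions, so $E_g$ is Borel. There are countably many guesses, and $\bigcup_gE_g=L(\mathcal A)$ by Lemma 3. Choose $g_1,\dots,g_N$ with

$$
\mu(E_{g_1}\cup\dots\cup E_{g_N})\ge\mu(L(\mathcal A))-\varepsilon/2 .
$$

Every Borel set can be approximated in measure by sets that depend on finitely many letters, because the sets that can be so approximated form a σ-algebra containing the cylinders. So there are an integer $m$ and sets $B_1,\dots,B_N$, depending only on the first $m$ letters, with

$$
\mu(E_{g_j}\,\triangle\, B_j)\le\varepsilon/(2N)\qquad(1\le j\le N).
$$

Enlarge $m$ so that it exceeds the time $k$ of each $g_j$.

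The resolver waits until the $m$-th letter. It then takes the least $j$ with $w\in B_j$, computes the ranking $f_m$ generated by $g_j$, and jumps to it. If there is no such $j$, or the jump is unavailable, it keeps following the subset transitions.

With probability at least $\mu(L(\mathcal A))-\varepsilon$, the word $w$ lies in some $E_{g_j}$ and in none of the symmetric differences. For such a word the resolver selects a guess, and this guess is good. By (P) and Lemma 2, its run is accepting.

**(c)** A strategy of the product can be played in $\mathcal M$ by keeping the automaton state in memory, and an accepting run puts the trace in $L(\mathcal C)$. This gives "$\ge$" in (2).

Conversely, any strategy of $\mathcal M$ induces a measure $\mu$ on traces. In the product, choose actions by that strategy and automaton transitions by the resolver from (b). The trace still has distribution $\mu$, so by (a) and (b) the run is accepting with probability at least $\mu(L(\mathcal C))-\varepsilon$. Since $\varepsilon$ is arbitrary, "$\le$" follows. ∎

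**Remark.** The $\varepsilon$ in (b) is necessary. Let $\mathcal A$ have one state, with an unmarked loop on $a$ and a marked loop on $b$. Draw letters independently, with $\Pr(w_t=b)=2^{-t-1}$. Almost every word is in $L(\mathcal A)$. But after any jump another $b$ occurs with positive probability, and it blocks $\mathcal C$.

## 4. Consequence: optimal control with promises

A *lookahead decision process* [1] is a finite labelled MDP $\mathcal M$ with rewards, in which each action $a$ carries a *promise* $\alpha(a)$, a state of a UCA $\mathcal A$. A run $s_0a_1s_1\cdots$ is *valid* if, for each $i\ge1$, the automaton $\mathcal A$ started in $\alpha(a_i)$ accepts $\ell(s_i)\ell(s_{i+1})\cdots$. A strategy is valid if its runs are almost surely valid.

The *optimum* is the supremum, over valid strategies, of the expected reward discounted by $\lambda\in[0,1)$. Numerical inputs are rational.

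**Theorem 4** ([1, Theorem 6]). *One can decide whether a valid strategy exists and, if so, compute the optimum and a valid $\varepsilon$-optimal strategy, in time $2^{O(n\log n)}$ times a polynomial in the input size. The problem is EXPTIME-complete. If promises are LTL formulas, it is 2EXPTIME-complete, and the time remains polynomial in $\mathcal M$.*

Besides Theorem 1, we use these classical facts.

- In a finite MDP with a Büchi objective, the states of value $1$, and a positional strategy winning almost surely from all of them, are computable in polynomial time [11, Chapter 10].
- The discounted value of a finite MDP and an optimal positional strategy are computable in polynomial time [12].
- An LTL formula $\varphi$ has an equivalent UCA with $2^{O(|\varphi|)}$ states, computable in exponential time: take a Büchi automaton for $\neg\varphi$ [13].
- Deciding whether some strategy of an MDP satisfies an LTL formula almost surely is 2EXPTIME-hard [14].
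- Alternating polynomial space equals EXPTIME [15].

*Proof of the upper bounds.* First collect the promises, as in [1]. Record the latest promise in the state of $\mathcal M$, and extend the label to $(\ell(s_i),P_i)$, where $P_0=\emptyset$ and $P_i=\{\alpha(a_i)\}$. Give $\mathcal A$ a new sole initial state $\iota$, which on $(\sigma,P)$ has unmarked transitions to $\iota$ and to all of $\delta(P,\sigma)$. The old states ignore $P$. A run of the new automaton either stays in $\iota$ or leaves it to check one promise. So a run of $\mathcal M$ is valid exactly when its trace is accepted.

From now on $\mathcal M$ and $\mathcal A$ denote these modified objects. The corresponding $\mathcal C$ has $2^{O(n\log n)}$ states.

Let $\mathcal N$ be the part of $\mathcal M\times\mathcal C$ that uses only subset transitions. Call its state $(s,S)$ *viable* if some strategy from $s$ almost surely produces a trace accepted by $\mathcal A$ from $S$. Apply Theorem 1 with initial state $s$ and initial set $S$. Together with the first fact above, it shows that $(s,S)$ is viable exactly when it has Büchi value $1$ in $\mathcal M\times\mathcal C$. So we can compute the viable states and a strategy $\tau$ that wins almost surely from all of them. A valid strategy exists exactly when the initial state is viable.

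Call an action of $\mathcal N$ *safe* if all its successors are viable. The automaton $\mathcal A$ accepts $uw$ from $S$ exactly when it accepts $w$ from $\delta(S,u)$. Also, an almost sure event remains almost sure after conditioning on a history of positive probability. Hence a strategy witnessing viability uses only safe actions. It follows that the viable states and safe actions form an MDP, and that every valid strategy stays in it. Its discounted value $V$ is therefore at least the optimum.

Conversely, play an optimal positional strategy of this MDP for $t$ steps and then switch to $\tau$. The switch occurs in a viable state, so the resulting strategy is valid. If $R>0$ bounds the absolute rewards, its value falls short of $V$ by at most

$$
\frac{2R\lambda^t}{1-\lambda}\le\frac{2R}{t(1-\lambda)^2}.
$$

So the optimum equals $V$. The choice $t=\lceil 2R/(\varepsilon(1-\lambda)^2)\rceil$ gives an $\varepsilon$-optimal strategy, and $t$ has polynomially many bits. All computations take time polynomial in the input and in $|\mathcal M\times\mathcal C|$. For LTL promises, first translate each formula to a UCA and take the disjoint union. ∎

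*Proof of the lower bounds.* Following [1], take an MDP and a property. Add an initial state in which the controller may promise the property for reward $1$. All other moves make a trivial promise and earn $0$. A valid $\tfrac12$-optimal strategy makes the promise with positive probability exactly when the property can be ensured almost surely. For LTL this gives 2EXPTIME-hardness by [14].

For UCAs, fix an alternating polynomial-space machine for an EXPTIME-complete language. We may assume that existential and universal steps alternate, that each configuration has successors numbered $0$ and $1$, and that every computation ends by repeating an accepting or a rejecting configuration. On a given input, configurations are words of some polynomial length $K$.

Let the MDP allow the controller to write configuration symbols freely and to end a block with $\#$ followed by a bit. The bits are chosen alternately by the controller and by a fair coin. The property requires the trace to be $c_0\#b_0c_1\#b_1\cdots$, where $c_0$ is the initial configuration, $c_{i+1}$ is the $b_i$-successor of $c_i$, and no $c_i$ is rejecting.

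Every violation is witnessed by one of the following:

- an error in the first block;
- a rejecting machine state;
- a letter inconsistent with the three-letter window $K+2$ positions earlier and the intervening bit.

An automaton with $O(K)$ states can guess and check a witness and then enter a sink, whose loops are its only marked transitions. Read as a UCA, it accepts exactly the property.

Violations show up in finite prefixes, and every finite sequence of coin tosses has positive probability. So the property can be ensured almost surely exactly when it can be ensured against all coin outcomes, that is, when the machine accepts. ∎

## References

1. E. M. Hahn, M. Perez, S. Schewe, F. Somenzi, A. Trivedi, D. Wojtczak. Omega-regular decision processes. arXiv:2312.08602, 2023.
2. S. Schewe. Büchi complementation made tight. STACS 2009.
3. S. Schewe. Tighter bounds for the determinisation of Büchi automata. FoSSaCS 2009.
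4. E. M. Hahn, M. Perez, S. Schewe, F. Somenzi, A. Trivedi, D. Wojtczak. Good-for-MDPs automata for probabilistic analysis and reinforcement learning. TACAS 2020.
5. O. Kupferman, M. Y. Vardi. Weak alternating automata are not that weak. ACM Trans. Comput. Log. 2(3), 2001.
6. E. Friedgut, O. Kupferman, M. Y. Vardi. Büchi complementation made tighter. Int. J. Found. Comput. Sci. 17(4), 2006.
7. S. Miyano, T. Hayashi. Alternating finite automata on ω-words. Theoret. Comput. Sci. 32, 1984.
8. S. Fogarty, O. Kupferman, T. Wilke, M. Y. Vardi. Unifying Büchi complementation constructions. Log. Methods Comput. Sci. 9(1:13), 2013.
9. S. Sickert, J. Esparza, S. Jaax, J. Křetínský. Limit-deterministic Büchi automata for linear temporal logic. CAV 2016.
10. V. Forejt, J. Krčál. On frequency LTL in probabilistic systems. arXiv:1501.05561, 2015.
11. C. Baier, J.-P. Katoen. *Principles of Model Checking.* MIT Press, 2008.
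12. M. L. Puterman. *Markov Decision Processes.* Wiley, 1994.
13. M. Y. Vardi, P. Wolper. Reasoning about infinite computations. Inform. and Comput. 115(1), 1994.
14. C. Courcoubetis, M. Yannakakis. The complexity of probabilistic verification. J. ACM 42(4), 1995.
15. A. K. Chandra, D. C. Kozen, L. J. Stockmeyer. Alternation. J. ACM 28(1), 1981.
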